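\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ev}{\operatorname{ev}}

\title{Higher Kostant--Souriau extensions of volume forms}
\author{Claude}
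\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiorenza, Rogers and Schreiber showed that the quantomorphisms of a higher prequantum bundle form an $\infty$-group extension of the Hamiltonian symplectomorphisms, integrating the higher Poisson bracket extension of Hamiltonian vector fields. We determine the class of the latter extension for every volume form on a connected manifold of dimension $n+1$. We do so by computing the continuous cohomology of the Poisson $L_\infty$-algebra, and of the Hamiltonian vector fields, in all degrees up to $n+1$. The answer is expressed through the cohomology of the frame bundle, and the range is optimal. Its degree two part is Roger's conjecture, proved by Janssens, Ryvkin and Vizman. We obtain a topological criterion that is necessary and sufficient for the extension to split. On a closed manifold, when the criterion fails, the quantomorphism $\infty$-group extension has no splitting, even a discontinuous one.
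\end{abstract}

\tableofcontents

\section{Motivation}

\subsection{Higher prequantization via extensions}

Let $\omega$ be a closed $(n+1)$-form on a manifold $X$, prequantized by $\nabla\colon X\to\mathbf{B}^nU(1)_{\mathrm{conn}}$. The main theorem of \cite{FRS} provides an extension of smooth $\infty$-groups
\begin{equation}\label{group}
\mathbf{Flat}\text{-}U(1)\text{-}(n-1)\text{-}\mathbf{Conn}(X)\longrightarrow
\mathbf{QuantMorph}(\nabla)\longrightarrow\mathbf{HamSympl}(\nabla).
\end{equation}
Its infinitesimal form \cite{FRS,FRS2} is the higher Kostant--Souriau extension
\begin{equation}\label{lie}
\mathbf{H}(X,\flat\mathbf{B}^{n-1}\R)\longrightarrow\mathfrak{Poisson}(X,\omega)\longrightarrow\mathfrak{X}_{\mathrm{Ham}}(X,\omega),
\end{equation}
whose middle term is the $L_\infty$-algebra of \cite{Rogers}. These theorems produce the extensions and a cocycle. They leave open which parts of the cocycle are nontrivial, and whether there are other higher extensions that it misses. For $n=1$ the first question has a familiar answer: on a connected symplectic manifold \eqref{lie} splits if the manifold is closed, and it does not split on $\R^2$.

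We answer both questions, for all $n$, when $\omega$ is a volume form. The Hamiltonian vector fields are then the exact divergence-free ones. The cocycle of \eqref{lie} has a component
\begin{equation}\label{calpha}
c_\alpha(v_1,\dots,v_k)=\pm\int_X\alpha(v_1,\dots,v_k)\,\omega
\end{equation}
for each compactly supported closed $k$-form $\alpha$ with $2\le k\le n+1$. Let $\pi\colon Y\to X$ be the $SU(n+1)$-frame bundle of the complexified tangent bundle. If $\dim X$ is odd, our result reads
\[
H^k\big(\mathfrak{X}_{\mathrm{Ham}}(X,\omega)\big)\cong\Sym\big(H_c^{\ge2}(Y)\big)^k\qquad(k\le n+1),
\]
and under this isomorphism $[c_\alpha]$ corresponds to $\pi^*[\alpha]$. In even dimensions there is an explicit correction, which affects only the degrees $n$ and $n+1$ (Theorem \ref{ham}). Thus the kernel of $\pi^*$ is the part of the Kostant--Souriau cocycle that is trivial, and the cokernel supplies the extensions that it misses.

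We deduce this from the cohomology of $\mathfrak{Poisson}(X,\omega)$ (Theorem \ref{poisson}). The description holds in all degrees in which the cocycle lives, and on every closed manifold of dimension at least three it fails in the next degree. It gives an exact splitting criterion for \eqref{lie}. Theorem \ref{splitgroup} shows that the same criterion governs \eqref{group}.

\subsection{The need for cohomology beyond degree two}

The extension \eqref{group} has been generalized to arbitrary higher geometric structures by Bunk and Shahbazi \cite{BS}, who also identify its splittings with equivariant structures. To decide whether a splitting exists one needs to know cohomology up to degree $n+1$. For exact divergence-free vector fields the closest earlier result is the computation of $H^2$ by Janssens, Ryvkin and Vizman \cite{JRV}, which settled a conjecture of Roger \cite{Roger}. Surfaces are covered by \cite{JV}. Our proof is independent of these papers and recovers their values of $H^2(\mathfrak{X}_{\mathrm{Ham}})$.

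The cocycles that occur have a longer history, on classifying spaces of foliations. McDuff \cite{McDuff83} studied the classes \eqref{calpha} there. She showed that the top one is nonzero for odd spheres and zero for even spheres, and she introduced a secondary class which corresponds to our generator $s$. Moskowitz \cite{Mosk} proved that the top class is nonzero for parallelizable and for odd-dimensional stably parallelizable manifolds. The products of a transverse volume with Chern--Simons forms are Hurder's $\mu$-classes \cite{Hurder}; see also \cite{Rez}. What we add is that, in the stated range, these constructions give all continuous classes, together with the complete list of relations among them.

For the Lie algebra of all vector fields the cohomology is known from the theorem of Haefliger and Bott--Segal \cite{BottSegal}. That argument uses dilations, which do not preserve volume. We use instead the filtration by diagonals of Gelfand and Fuks \cite[Section 2.4]{Fuks}, and the de Rham description of local cochains, for which see \cite{Williams}. The local input is the cohomology of formal divergence-free vector fields in $m$ variables. Its vanishing below degree $m$ goes back to \cite{GS}; see also \cite{Fuks}. We need it up to degree $2m$. We have not found this range in the literature, and prove it in Section \ref{formalsec}.

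\section{Cochains with values in forms}

This section sets up the cochains and the facts about currents that are used in Section \ref{main}.

\subsection{Basic notions}

From now on $X$ is a connected manifold without boundary, of dimension $m=n+1\ge2$, and $\omega$ is a volume form. Coefficients are real unless indicated, and $\Sym$ denotes the free graded-commutative algebra. A chain map is a \emph{$k$-equivalence} if its cone is acyclic in degrees $\le k$. Equivalently, it is bijective on $H^{\le k}$ and injective on $H^{k+1}$.

Write $\h=\mathfrak{X}_{\mathrm{Ham}}(X,\omega)$ and $\p=\mathfrak{Poisson}(X,\omega)$. A Hamiltonian form determines its vector field, so the complex underlying $\p$ is $\Omega^0(X)\to\dots\to\Omega^{n-1}(X)$. Both algebras carry the $C^\infty$ Fr\'echet topology. For $\mathfrak{g}=\h$ or $\p$, let $(C(\mathfrak{g}),\delta)$ be the algebra of continuous Chevalley--Eilenberg cochains, with cohomology $H^\bullet(\mathfrak{g})$. The \emph{arity} of a cochain is its number of arguments. It is at most the degree. A bar, as in $\overline{C}$, denotes the part of positive arity.

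Let $K(\mathfrak{g})$ be the algebra of continuous cochains with values in the trivial module $\Omega=\Omega^\bullet(X)$, with total differential $D=\delta+d$. We write forms on the right, so that integration over $X$ of compactly supported elements is a chain map to $C(\mathfrak{g})$ of degree $-m$. We regard $K(\h)$ as a subalgebra of $K(\p)$.

\subsection{The Kostant--Souriau cocycle}

In a chart, let $\xi^i\in K(\h)$ be the odd element that sends a vector field to its $i$-th component. Put $e^i=dx^i-\xi^i$ and $J^i_j=\partial_j\xi^i$. From $\delta\xi^i=-\xi^j\partial_j\xi^i$ we get
\begin{equation}\label{structure}
De^i=J^i_je^j,\qquad DJ=J^2+e^k\partial_kJ .
\end{equation}
The $e^i$ therefore generate a differential ideal $I$. It is independent of the chart, and $I^{m+1}=0$. Call a chart \emph{unimodular} if $\omega=dx^1\cdots dx^m$ in it. In such charts $\tr J=0$, and
\[
\tw=e^1\cdots e^m=\omega-\iota_\xi\omega+\tfrac12\iota_\xi^2\omega-\cdots
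\]
defines a global element with $D\tw=0$ and $\tw I=0$. The cocycle of \eqref{lie} is $\tw-\omega$.

Let $\theta\in K(\p)$ be the element of total degree $n$ whose $\Omega^j$-component is, up to sign, the projection $\p\to\Omega^j$. The brackets $\pm\iota_{v_1\wedge\dots\wedge v_k}\omega$ of $\p$ are encoded in the equation
\begin{equation}\label{theta}
D\theta=\tw-\omega ,
\end{equation}
which we take as our sign convention; compare \cite{FRS2,FLZ}. Accordingly \eqref{lie} \emph{splits}, in the sense of having a continuous $L_\infty$-section, exactly when $\tw-\omega$ has a primitive of positive arity in $K(\h)$.

For a compactly supported form $\alpha$ of positive degree put $c_\alpha=\int_X\tw\alpha$. This is \eqref{calpha}, because $dx^i\equiv\xi^i$ modulo $I$. Fix homogeneous closed forms $\alpha_a$ representing a basis of $H_c^\bullet(X)$, and write $c_a=c_{\alpha_a}$.

\begin{lemma}\label{hodge}
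There is a locally finite family of closed forms $x_a$ with $\int_Xx_a\alpha_b=\delta_{ab}$, and a continuous operator $P$ on $\Omega$, such that
\[
1-\Pi=dP+Pd,\qquad\text{where}\quad \Pi x=\sum_a\Big(\int_Xx\alpha_a\Big)x_a .
\]
\end{lemma}
\begin{proof}
Take a locally finite cover by relatively compact geodesically convex sets. The \v{C}ech--de Rham zigzag is built from a partition of unity and radial homotopies. It is therefore a continuous homotopy equivalence between $\Omega$ and the real \v{C}ech complex with its product topology. The \v{C}ech complex is the dual of a complex of vector spaces, so it retracts continuously onto its cohomology. By Poincar\'e duality and the open mapping theorem, pairing with the $\alpha_a$ identifies this cohomology with $\prod_a\R$. We obtain a continuous homotopy inverse $\prod_a\R\to\Omega$ of the pairing map. Let $x_a$ be the images of the unit vectors. Continuity forces this family to be locally finite.
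\end{proof}

Apply $\Pi$ and $P$ to the values of cochains, with Koszul signs, and put
\[
\kappa=\Pi(\tw-\omega)=\sum_{|\alpha_a|\ge2}c_ax_a,\qquad \eta=P(\tw-\omega).
\]
There are no terms with $|\alpha_a|\le1$, since $\iota_v\omega$ is exact. We have $D\eta=\tw-\omega-\kappa$. Hence \emph{\eqref{lie} splits if and only if every $c_a$ with $|\alpha_a|\ge2$ is a coboundary in $C(\h)$}.

\subsection{Chern--Simons cochains and the frame bundle}\label{cs}

Choose a Riemannian metric with volume form $\omega$. Let $\nabla^g$ be its Levi-Civita connection, with Christoffel matrices $\Gamma_k$ and curvature $R$. Over the differential algebra $K(\h)$ consider the connections $\nabla^g-\tau\nabla^g\xi$, $0\le\tau\le1$, with curvatures $R_\tau$. At $\tau=1$ the connection matrix is $\Gamma_ke^k-J$, so \eqref{structure} shows that $R_1$ has entries in $I$. The transgression formula gives elements of degree $2i-1$,
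\[
h_i=i\int_0^1\tr\big(\nabla^g\xi\cdot R_\tau^{\,i-1}\big)\,d\tau,\qquad
Dh_i=\tr R^i-\tr R_1^i\equiv\tr R^i \pmod I .
\]
Note that $Dh_{m+1}=0$. Modulo all $dx^k$ and $\xi^k$ we have $R_\tau\equiv(\tau^2-\tau)J^2$, so there $h_i$ is a nonzero multiple of $\tr J^{2i-1}$.

Let $A=\Lambda(y_2,\dots,y_m)\otimes\Omega$, with $|y_i|=2i-1$ and $dy_i=\tr R^i$. This is Chevalley's model for the principal $SU(m)$-bundle $\pi\colon Y\to X$ of $TX\otimes\mathbb{C}$, see \cite{GHV}. Its compactly supported part $A_c$ computes $H_c^\bullet(Y)$. The substitution $y_i\mapsto h_i$ is an $\Omega$-linear algebra map $\beta\mapsto\widehat\beta$ which commutes with differentials modulo $I$. Hence $\tw\widehat\beta$ depends on $\beta$ by a chain map. We extend the notation above by $c_\beta=\int_X\tw\widehat\beta$.

Let $\cK\subset K(\p)$ consist of the cochains of positive arity that are multidifferential operators of bounded order.

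\begin{definition}\label{N}
Let $N$ be the differential graded right $\Omega$-module
\[
N=uA\oplus t\,\Omega\oplus s\,\Omega,\qquad |u|=m,\quad |t|=m-1,\quad |s|=2m-1,
\]
with $du=ds=0$ and $dt=u$. The summand $s\,\Omega$ is present only if $m$ is even. Define an $\Omega$-linear map $\Psi\colon N\to\cK$ by
\[
\Psi(u\beta)=\text{positive arity part of }\tw\widehat\beta,\qquad
\Psi(t)=\theta,\qquad \Psi(s)=\theta(\tw+\omega).
\]
\end{definition}

This is a chain map, by \eqref{theta} and because $(\tw-\omega)(\tw+\omega)=\tw^2-\omega^2=0$ for even $m$. The submodule $u\Omega\oplus t\Omega$ is contractible. So the cohomology of the shifted complex $N_c[m]$ of compactly supported elements is
\begin{equation}\label{W}
W^k=\begin{cases}H^k(A_c/\Omega_c)& m\text{ odd},\\
H^k(A_c/\Omega_c)\oplus H_c^{k-n}(X)& m\text{ even}.\end{cases}
\end{equation}
Here $H^\bullet(A_c/\Omega_c)$ is the cohomology of the cone of $\pi^*$. It vanishes in degrees $\le2$.

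\subsection{Currents along diagonals}

Write $\cE(M)$ for the complex of compactly supported currents on an oriented manifold $M$, graded like forms, and $\cE_Z(M)$ for those supported in a closed set $Z$. We use two classical facts.
\begin{itemize}
\item[(S)] A distribution supported on a submanifold is locally, in a unique way, a finite sum of transversal derivatives of distributions on the submanifold \cite[Chapter III]{Schwartz}.
\item[(L)] Suppose that the closed sets $Z,Z'$ are, in a suitable chart around each point, finite unions of linear subspaces. Then they are regularly situated in the sense of \L ojasiewicz, and so $\cE_{Z\cup Z'}=\cE_Z+\cE_{Z'}$ \cite[Chapter VII]{Malgrange}.
\end{itemize}
A \emph{diagonal} in $X^j$ is a submanifold defined by equating some of the points.

\begin{lemma}\label{fat}
If $Z\subset X^j$ is a union of diagonals of codimension $\ge c$, then $H^p(\cE_Z(X^j))=0$ for $p<c$.
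\end{lemma}
\begin{proof}
First let $Z$ be one diagonal, with normal coordinates $z$. By (S), the sheaf of currents supported on $Z$ is locally the tensor product of the currents on $Z$ with the Koszul complex $\R[\partial_z]\otimes\Lambda(dz)$. The latter has cohomology only in degree $\operatorname{codim}Z$. The sheaves are fine, so the claim follows.

In general use induction on the number of diagonals, for all $c$ at once. Write $Z=Z'\cup\Delta$, where the diagonal $\Delta$ lies in none of the others. Then $Z'\cap\Delta$ is a union of fewer diagonals, of codimension $>c$. By (L) the sequence $0\to\cE_{Z'\cap\Delta}\to\cE_{Z'}\oplus\cE_\Delta\to\cE_Z\to0$ is exact, which completes the induction.
\end{proof}

By the kernel theorem, a cochain of arity $r$ on $\p$ is a compactly supported distributional section of a vector bundle on $X^r$. Let $F_j\subset C(\p)$ consist of the cochains supported, in every arity, on tuples with at most $j$ distinct points. Thus $F_0=\R$. The brackets are differential operators, so $F_j$ is a subcomplex. The filtration is exhaustive, and $F_iF_j\subset F_{i+j}$.

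Let $Z\subset X^j$ be the union of all proper diagonals. For $M=N$ or $\cK$ put
\[
\cD_j(M)=M^{\otimes j}\otimes_{\Omega^{\otimes j}}\cE(X^j),\qquad
\cD_j^\circ(M)=M^{\otimes j}\otimes_{\Omega^{\otimes j}}\big(\cE(X^j)/\cE_Z(X^j)\big).
\]
As graded modules, $N$ and $\cK$ are direct sums of modules of forms with values in finite rank bundles. So these are complexes of currents with coefficients. In particular $\cD_j(\cK)$ consists of current-valued multidifferential operators in $j$ nonempty groups of arguments, where the $i$-th group is evaluated at the $i$-th point.

\begin{lemma}\label{integrate}
Integration over $X^j$ gives a quasi-isomorphism $\big(\cD_j^\circ(\cK)[jm]\big)_{\Sigma_j}\to F_j/F_{j-1}$.
\end{lemma}
\begin{proof}
Fix an arity $r$. A partition of $\{1,\dots,r\}$ into $j$ blocks determines a diagonal $\Delta\cong X^j$ in $X^r$. By (L), the arity $r$ part of $F_j/F_{j-1}$ is the space of $\Sigma_r$-invariants in
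\[
\bigoplus_\Delta\{\text{distributions supported on }\Delta\}\big/\{\text{those supported on }Z\subset\Delta\}.
\]
The sum is direct because the sets $\Delta\setminus Z$ are disjoint.

Fix $\Delta$ and the form degrees of the $r$ arguments. Consider differential operators on $X^r$ along $\Delta$ with values in $\cE(\Delta)$, with the differential $d$. We claim that integration makes this complex a resolution of the distributions supported on $\Delta$. Filter the operators with values in $p$-currents by the condition $\text{order}\le l+p-jm$, and filter the target by transversal order $\le l$. The associated graded complex comes from the Koszul complex
\[
\Lambda^\bullet T^*\Delta\otimes\Sym(TX^r|_\Delta)\longrightarrow\Lambda^{jm}T^*\Delta\otimes\Sym(TX^r|_\Delta/T\Delta)
\]
by tensoring over $C^\infty(\Delta)$ with the distributions on $\Delta$ and the coefficient bundle. For the target this is (S). The augmented Koszul complex is an exact complex of vector bundles, hence split, and the claim follows.

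The same argument applies with supports in $Z$, and hence to the quotient. Now take symmetric invariants, which is exact. This proves the lemma for the differential $d$ in each cochain degree. The form degree is bounded, so it holds for the total differential as well.
\end{proof}

\section{The extensions of a volume form}\label{main}

The formal computation is in Section \ref{formalsec}, and the central theorem is in Section \ref{poissonsec}. The last two subsections apply it to \eqref{lie} and to \eqref{group}.

\subsection{Formal divergence-free vector fields}\label{formalsec}

Let $\s$ be the Lie algebra of formal divergence-free vector fields on $V=\R^m$. Its continuous dual $\s'$ is spanned by the derivatives $\partial^\mu\xi^i$ at the origin. Give $\partial^\mu\xi^i$ the \emph{weight} $|\mu|-1$, and give $dx^i$ the weight $-1$. The differentials preserve weight. Put $\tw_0=(-1)^m\xi^1\cdots\xi^m$. Every cochain on $\s$ has weight $\ge-m$, and the subcomplex of weight $-m$ is $\tw_0\cdot C(\mathfrak{sl}_m)$.

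\begin{proposition}\label{formal}
For $0<q\le2m$ we have $H^q(\s)=\tw_0\cdot H^{q-m}(\mathfrak{sl}_m)$. For $m\ge3$, the element $h_{m+1}$ of the flat metric, taken modulo the $dx^i$, gives a nonzero class of weight zero in $H^{2m+1}(\s)$.
\end{proposition}
\begin{proof}
Let $T=\overline{C}(\s)\otimes\Lambda(dx^1,\dots,dx^m)$, with differential $D=\delta+dx^i\partial_i$. It is a direct sum of finite-dimensional $GL(V)$-modules. Replace the generator $\xi^i$ by $\xi^i-dx^i$ and keep the higher derivatives. This turns $D$ into $\delta$, modulo the arity zero part. So, equivariantly,
\begin{equation}\label{HT}
H^\bullet(T)\cong H^{>0}(\s)\otimes\Lambda V^*,
\end{equation}
and setting $dx=0$ is the projection onto $H^{>0}(\s)$.

We compute $H(T)$ in a second way, starting with $d=dx^i\partial_i$. In arity $b$ and form degree $a$ its cohomology is $H_{m-a}(V;\Lambda^b\s')\otimes\Lambda^mV^*$, where $V$ acts by translations. Let $O=\R[\partial_1,\dots,\partial_m]$. The dual of the divergence sequence is
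\[
0\to O\to O\otimes V^*\to\s'\to0 .
\]
Tensoring with $M=(\s')^{\otimes(b-1)}$ gives a free $O$-resolution of $(\s')^{\otimes b}$. Therefore $H_i(V;(\s')^{\otimes b})$ vanishes for $i\ge2$, and for $i=1$ it is the space $M^V$ of invariants.

For $b=1$ this space is $\R$, in weight zero. For $b\ge2$ it vanishes. Indeed, $\partial_1$ is onto on $\s$: integrate in $x^1$, then correct the divergence by a field $f(x^2,\dots,x^m)\partial_2$. So $\partial_1$ is injective on $\s'$. It is then injective on $M$, as one sees from the component of highest weight in the first factor.

Thus, apart from one class of degree $m$ and weight $-m$, the cohomology $H^{m+b}(T)$ is a subquotient of $(\Lambda^b\s')_V\otimes\Lambda^mV^*$ with $b\ge1$. The coinvariants $(\Lambda^b\s')_V$ are a quotient of
\[
\big((O\otimes V^*)^{\otimes b}\big)_V\cong O^{\otimes(b-1)}\otimes(V^*)^{\otimes b}.
\]
These are the functions that are polynomial in $b-1$ covectors and multilinear in $b$ vectors. Their $SL(V)$-invariants are generated by pairings and determinants. If $b\le m$, there are too few covectors to form a determinant. Hence
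\begin{equation}\label{weights}
\text{for $1\le b\le m$, the $SL(V)$-invariants in $(\Lambda^b\s')_V\otimes\Lambda^mV^*$ have weight $-m$ or $-2m$.}
\end{equation}
The group $SL(V)$ acts trivially on $H(\s)$, because its Lie algebra lies in $\s$. So by \eqref{HT} only the weights $-m$ and $-2m$ can occur in $H^q(\s)$ for $0<q\le2m$. There are no cochains of weight $-2m$, and the first statement follows.

For the second statement, $h_{m+1}$ is a $GL(V)$-invariant cocycle in $T$, with top form component $\pm\tr(J(dJ)^m)$. We show that this component is nonzero in the coinvariants. Take covectors $k_0,\dots,k_m$ with sum zero such that $k_1,\dots,k_m$ is a basis. Evaluate on the fields $w_a\exp\langle k_a,x\rangle$, where $\langle k_a,w_a\rangle=0$. Total derivatives vanish on such a tuple. The value of our component is a nonzero multiple of
\[
\sum_{\text{cyclic orders of }\{0,\dots,m\}}\ \prod_{a}\langle k_{\text{predecessor of }a},w_a\rangle .
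\]
Put $\lambda(0)=\lambda(1)=2$ and $\lambda(a)=0$ for $a\ge2$. With indices modulo $m+1$, define $w_a$ by $\langle k_{a-1},w_a\rangle=1$ and $\langle k_{\lambda(a)},w_a\rangle=-1$, all its other pairings being zero. This is possible for $m\ge3$. In a nonzero term, if $0$ precedes $1$, then the order is the standard one. Otherwise $2$ precedes $1$, so $0$ precedes $2$, and no predecessor is left for $3$. The sum is therefore $1$.

By \eqref{weights} this element is not the boundary of an invariant of weight zero. So $[h_{m+1}]\ne0$ in $H^{2m+1}(T)$. By \eqref{HT}, the $GL(V)$-invariant part of this group consists of the weight zero part of $H^{2m+1}(\s)$ and the weight $m$ part of $H^{m+1}(\s)$. The latter vanishes by the first statement. Hence $h_{m+1}$ stays nontrivial when we set $dx=0$.
\end{proof}

Let $\widehat\p$ be the $L_\infty$-algebra of jets at a point of elements of $\p$. Reduce $\Psi$ modulo forms of positive degree. In a unimodular chart the result has constant coefficients, and is given by a map
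\[
\Psi_0\colon N_0=u\Lambda(y_2,\dots,y_m)\oplus\R t\oplus\R s\longrightarrow\overline{C}(\widehat\p).
\]
It sends $u$ to $\tw_0$, $t$ to the $\Omega^0$-component $\theta_0$ of $\theta$, and $s$ to $\theta_0\tw_0$. On the multiples of $u$ it replaces $y_i$ by a nonzero multiple of $\tr J^{2i-1}$.

\begin{corollary}\label{fibre}
The map $\Psi_0$ is a $2m$-equivalence between complexes with cohomology in degrees $\ge m+1$. For $m\ge3$ the class of $h_{m+1}$ is nonzero in the cohomology of its cone.
\end{corollary}
\begin{proof}
Adjoin freely to $C(\s)$ a generator $t$ with $\delta t=\tw_0$. The map $C(\s)[t]\to C(\widehat\p)$, $t\mapsto\theta_0$, is a quasi-isomorphism, by the formal Poincar\'e lemma and the filtration by arity.

The classes $\tr J^{2i-1}$, $2\le i\le m$, freely generate $H(\mathfrak{sl}_m)$. So the subalgebra $B=\R\oplus\tw_0\Lambda(\tr J^3,\dots,\tr J^{2m-1})$ injects into $H(\s)$. By Proposition \ref{formal}, $C(\s)/B$ is acyclic in degrees $\le2m$, and $h_{m+1}$ is nontrivial in it if $m\ge3$. Filtering by powers of $t$ gives the same two statements for $C(\s)[t]/B[t]$.

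It remains to compare $N_0$ with $B[t]/\R$, of which it is a direct summand. A complement is spanned by elements of degree $\ge2m+2$ and, for odd $m$, by the acyclic pairs $t^{j+1},t^j\tw_0$ with $j\ge1$. Finally, $H(N_0)$ lies in degrees $\ge\min(m+3,2m-1)\ge m+1$.
\end{proof}

\subsection{The higher Poisson bracket}\label{poissonsec}

The chain map $\int_X\Psi\colon N_c[m]\to C(\p)$ extends to an algebra map $\Phi\colon\Sym(N_c[m])\to C(\p)$. Recall the graded space $W$ from \eqref{W}.

\begin{theorem}\label{poisson}
The induced map
\[
\Sym(W)\longrightarrow H^\bullet\big(\mathfrak{Poisson}(X,\omega)\big)
\]
is bijective in degrees $\le n+1$ and injective in degree $n+2$. If $X$ is closed and $n\ge2$, it is not surjective in degree $n+2$.
\end{theorem}
\begin{proof}
The map $\Phi$ sends $\Sym^{\le j}$ to $F_j$. To prove that $\Phi$ is an $m$-equivalence, it suffices to do so for each $\Sym^j\to F_j/F_{j-1}$ with $j\ge1$. By Lemma \ref{integrate} we have to show that the composite
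\[
N_c^{\otimes j}\xrightarrow{\ (1)\ }\cD_j(N)\xrightarrow{\ (2)\ }\cD_j^\circ(N)\xrightarrow{\ (3)\ }\cD_j^\circ(\cK)
\]
is a $(jm+m)$-equivalence. The quotient of $N$ by the contractible submodule $u\Omega\oplus t\Omega$ has a finite filtration whose subquotients are shifts $\Omega[-q]$ with $q\ge m+1$.

The map (1) is a quasi-isomorphism. By this filtration, that reduces to the theorems of K\"unneth and de Rham for $\Omega_c^{\otimes j}\to\cE(X^j)$.

The map (2) is onto, and it is the identity for $j=1$. For $j\ge2$ its kernel is built, up to a contractible complex, from copies of $\cE_Z(X^j)$ shifted up by at least $j(m+1)$. By Lemma \ref{fat} the kernel has cohomology only in degrees $\ge m+j(m+1)\ge jm+m+2$. So (2) is a $(jm+m)$-equivalence.

For (3), filter by the degree of the currents. This filtration is finite. The associated graded map is linear over $C^\infty(X^j)$. In a product of unimodular charts it is $\Psi_0^{\otimes j}$, tensored with a space of currents of some degree $p\ge0$. By Corollary \ref{fibre}, the cone of $\Psi_0^{\otimes j}$ is acyclic in degrees up to
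\[
2m+(j-1)(m+1)\ \ge\ jm+m .
\]
A partition of unity gives the same bound globally. This proves the first statement.

Now let $X$ be closed and $m\ge3$. Then $\int_Xh_{m+1}$ is a cocycle of degree $m+1$ in $F_1$. Suppose its class lies in the image of $\Phi$, so that it dies in the cone of $\Phi$. The pieces of this cone with $j\ge2$ are acyclic in degree $m$. So the class already dies in the piece with $j=1$, which is quasi-isomorphic to the shifted cone of $\cD_1(N)\to\cD_1(\cK)$.

Reduce modulo currents of positive degree. Then $h_{m+1}$ defines a smooth section of the bundle with fibre $H^{2m+1}(\operatorname{cone}\Psi_0)$. This section vanishes as a distribution, hence at every point. At any given point there is a unimodular chart in which the $\Gamma_k$ vanish. There the section takes the value given by the flat metric, which is nonzero by Corollary \ref{fibre}. This is a contradiction.
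\end{proof}

\subsection{The class of the Kostant--Souriau extension}

Let $\mathrm{Kos}=\Sym(H_c^{\ge2}(Y))$, with zero differential, if $m$ is odd. If $m$ is even, adjoin freely a generator $\sigma_a$ of degree $|\alpha_a|+n$ for every basis element $\alpha_a$ of $H_c^\bullet(X)$, with
\[
d\sigma_a=-q_a,\qquad q_a=\int_X(2\omega\kappa+\kappa^2)\alpha_a .
\]
Here $q_a$ is a polynomial in the $c_b$, and we read $c_b$ as the generator $\pi^*[\alpha_b]$.

\begin{theorem}\label{ham}
For all $k\le n+1$ there is an isomorphism
\[
H^k(\mathrm{Kos})\cong H^k\big(\mathfrak{X}_{\mathrm{Ham}}(X,\omega)\big),
\]
compatible with products, which sends $[\beta]\in H_c^{\ge2}(Y)$ to $[c_\beta]$.
\end{theorem}
\begin{proof}
For $|\alpha_a|\ge2$ put $t_a=\int_X\theta\alpha_a$, so that $\delta t_a=c_a$. Write $[t]$ for the free adjunction of these generators. By Lemma \ref{hodge}, the Hamiltonian vector field and the functionals $t_a$ define a continuous homotopy equivalence from the complex $\p$ to $\h\oplus\prod_a\R$. A continuous multilinear form on a product of lines involves only finitely many coordinates. The filtration by arity, which is finite in each degree, therefore shows that
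\[
C(\h)[t]\longrightarrow C(\p)
\]
is a quasi-isomorphism.

Let $E\subset A_c$ be the sum of $A_c^{\ge3}$ and a complement of $d\Omega_c^1$ in $A_c^2=\Omega_c^2$ that contains the $\alpha_a$ of degree two. It is a subcomplex with cohomology $H_c^{\ge2}(Y)$. Let $\mathcal{M}=\Sym(uE[m])$, with the $\sigma_a$ adjoined as above if $m$ is even. Then $\mathcal{M}$ is quasi-isomorphic to $\mathrm{Kos}$. Define $\mathcal{M}\to C(\h)$ by
\[
u\beta\longmapsto c_\beta,\qquad \sigma_a\longmapsto\int_X\eta\,(\tw+\omega+\kappa)\,\alpha_a .
\]
This respects differentials, because for even $m$ we have $D\big(\eta(\tw+\omega+\kappa)\big)=\tw^2-(\omega+\kappa)^2=-2\omega\kappa-\kappa^2$.

We claim that $\mathcal{M}[t]\to C(\p)$ is an $m$-equivalence. Since $H_c^{\le1}(X)\cong H_c^{\le1}(Y)$, the span of $uE$ and the $t\alpha_a$ with $|\alpha_a|\ge2$ is quasi-isomorphic to $uA_c\oplus t\Omega_c$. For odd $m$ the claim is therefore Theorem \ref{poisson}.

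For even $m$ put $\vartheta=\Pi\theta=\sum t_ax_a$, so that $D\vartheta=\kappa$. Replace the generator $\sigma_a$ by
\[
s_a=\sigma_a+\int_X\vartheta(2\omega+\kappa)\alpha_a ,
\]
which is closed. We have $\theta=\vartheta+\eta+DP\theta$ and $\tw=\omega+\kappa+D\eta$. Also $D(\vartheta\eta)=\kappa\eta-\vartheta D\eta$. So, modulo $D$-exact terms,
\[
\theta(\tw+\omega)\equiv(\vartheta+\eta)(\tw+\omega)\equiv\vartheta(2\omega+\kappa)+\eta(\tw+\omega+\kappa).
\]
Thus the image of $s_a$ is cohomologous to $\Phi(s\alpha_a)$, and the claim again follows from Theorem \ref{poisson}.

Let $Q$ be the cone of $\mathcal{M}\to C(\h)$. We have shown that $Q[t]$ is acyclic in degrees $\le m$. Suppose that $q$ is the lowest degree with $H^q(Q)\ne0$. All $t_a$ have positive degree, so the filtration by powers of the $t_a$ shows that $Q[t]/Q$ is acyclic in degrees $\le q$. Hence $H^q(Q[t])=H^q(Q)\ne0$, which forces $q>m$.
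\end{proof}

\begin{definition}
We say that $X$ satisfies the \emph{frame condition} if $\pi^*\colon H_c^k(X)\to H_c^k(Y)$ is zero for all $2\le k\le m$. The degree $k=m$ is exempt when $X$ is closed and $m$ is even.
\end{definition}

\begin{corollary}\label{splitlie}
Let $\alpha$ be a compactly supported closed $k$-form with $2\le k\le m$. Outside the exempt case, $c_\alpha$ is a coboundary if and only if $\pi^*[\alpha]=0$. The higher Kostant--Souriau extension \eqref{lie} splits if and only if $X$ satisfies the frame condition.
\end{corollary}
\begin{proof}
The algebra $\mathrm{Kos}$ has no nonzero boundaries in degrees $\le m$ unless some $\sigma_a$ has degree $n$. That requires $m$ to be even and $H_c^0(X)\ne0$, which means that $X$ is closed. In that case the only such boundaries are the multiples of
\[
2\vol(X)\,c_\nu+\int_X\kappa^2 ,
\]
in degree $m$, where $\nu$ is a top form of integral one. This gives the first statement. The term $\int_X\kappa^2$ is quadratic in the $c_a$ of degrees between $2$ and $m-2$. So in the exempt case $c_\nu$ is a coboundary as soon as the lower components are. The second statement now follows from the criterion given after Lemma \ref{hodge}.
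\end{proof}

\begin{remark}
The kernel of $\pi^*$ contains all multiples of the real Pontryagin classes. That these give coboundaries is a form of Bott's vanishing theorem. The substance of the corollary is the converse, that the frame bundle accounts for all vanishing outside the exempt case.
\end{remark}

\subsection{The quantomorphism $\infty$-group extension}\label{groupsec}

Now let $X$ be closed, let $m\ge3$, and let $\nabla$ be a prequantization of $\omega$. Write $\mathrm{Quant}^\delta\to\mathrm{Ham}^\delta$ for the map of discrete $\infty$-groups obtained by evaluating \eqref{group} on the point.

Let $\mathcal{B}$ be the simplicial set of flat $\h$-valued $1$-forms on simplices. It is the space of points of the Lie integration $\exp(\h)$, and it classifies foliated products with Hamiltonian holonomy. By the homotopy formula of differential cohomology, Hamiltonian isotopies preserve the isomorphism class of $\nabla$. So holonomy gives a map $\mathcal{B}\to B\mathrm{Ham}^\delta$. We say that \eqref{group} \emph{splits over $\mathcal{B}$} if this map has a pointed lift to $B\mathrm{Quant}^\delta$. Any splitting of \eqref{group}, smooth or not, gives such a lift.

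The space of $U(1)$-$n$-connections on $X$ is the homotopy fibre product
\[
\Omega^m(X)\times_{\mathrm{Map}(X,K(\R,m))}\mathrm{Map}(X,K(\Z,m)),
\]
naturally in diffeomorphisms, and $\mathrm{Quant}^\delta$ is the homotopy stabilizer of $\nabla$. Hence a lift over a pointed connected space mapping to $B\mathrm{Ham}^\delta$ has the following description.
\begin{itemize}
\item[$(*)$] It is an integral refinement of the transverse volume cocycle on the associated flat $X$-bundle, which restricts on the base fibre to the refinement given by $\nabla$.
\end{itemize}
Over $\mathcal{B}$ the bundle is $\mathcal{B}\times X$. Its transverse volume form is obtained by substituting the tautological flat $1$-form for $\xi$ in $\tw$.

We will use the volume-preserving Mather--Thurston theorem of McDuff \cite{McDuff82}, in the following form. Let $B\Gamma$ be Haefliger's classifying space for germs of volume-preserving diffeomorphisms of $\R^m$, and let $v\in H^m(B\Gamma)$ be the transverse volume class. The homotopy fibre $\mathcal{F}$ of $B\Gamma\to BSL_m(\R)$ is $(m-1)$-connected, and $v$ identifies $\pi_m\mathcal{F}$ with $\R$. Let $S$ be the space of lifts to $B\Gamma$ of the classifying map of $TX$, with evaluation map $\ev\colon S\times X\to B\Gamma$. Its components are labelled by the total volume $\langle v,[X]\rangle\in\R$. Let $S_0$ be the component of volume $\vol(X)$. For $m\ge3$, the class $\ev^*v$ identifies $\pi_1S_0$ with $H^{m-1}(X)$. The theorem states that the map classifying the foliation on $\mathcal{B}\times X$ induces an isomorphism in integral homology from $\mathcal{B}$ to the universal cover of $S_0$. Under this map $\ev^*v$ pulls back to $[\tw]$.

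\begin{theorem}\label{splitgroup}
For a prequantized volume form on a closed connected manifold of dimension $m\ge3$, the following are equivalent.
\begin{enumerate}
\item The quantomorphism $\infty$-group extension \eqref{group} splits over $\mathcal{B}$.
\item The $L_\infty$-extension \eqref{lie} splits.
\item $X$ satisfies the frame condition.
\end{enumerate}
In particular, if the frame condition fails, then \eqref{group} does not split for any prequantization, even as an extension of discrete $\infty$-groups.
\end{theorem}
\begin{proof}
The equivalence of 2 and 3 is Corollary \ref{splitlie}. Assume 2. A primitive of $\tw-\omega$ of positive arity gives a form on $\mathcal{B}\times X$ that vanishes on the base fibre. It is a homotopy between the transverse volume and the pullback of $\omega$. Composing it with the pullback of $\nabla$ gives the refinement required in $(*)$. So 2 implies 1.

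Now assume that 3 fails. By $(*)$ it suffices to show that $[\tw]$ has a non-integral period on $\mathcal{B}\times X$. Choose $\alpha\in H^k(X;\Z)$ whose real pullback to $Y$ is nonzero, where $2\le k\le m$, and $k<m$ if $m$ is even.

The pullback of $\alpha$ to the oriented orthonormal frame bundle $\mathrm{Fr}(X)$ is nonzero too. Indeed, $\tr R^i=0$ for odd $i$, so the generators $y_i$ with odd $i$ do not affect the kernel of $\pi^*$. The remaining generators give Chevalley's model of $\mathrm{Fr}(X)$, except that for even $m$ the generator $y_m$ is replaced by one that kills the Euler class. This does not change the kernel in degrees $<m$. Let $\Sigma$ be the $k$-skeleton of $\mathrm{Fr}(X)$, with projection $f_0\colon\Sigma\to X$. Choose an integral $k$-cycle $z$ in $\Sigma$ with $\langle f_0^*\alpha,z\rangle\ne0$.

Let $\lambda_1,\dots,\lambda_b\colon X\to S^1$ represent a basis of $H^1(X;\Z)$, and let $\gamma_1,\dots,\gamma_b$ be dual loops. Put $f_i=\gamma_i\lambda_if_0$. These maps lift to $\mathrm{Fr}(X)$, since $X$ is orientable. They vanish on $H^{\ge2}(X)$, and $f_0^*=\sum_{i\ge1}f_i^*$ on $H^1(X)$. Let $G_i\in H^m(\Sigma\times X;\Z)$ be the class dual to the graph of $f_i$. Put $a=\vol(X)/l$, where $l$ is a large integer.

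\emph{Claim.} Let $\varphi\colon\Sigma\to S$ be a family for which $\ev^*v$ is $a$ times an integral class. Then $\varphi$ can be modified so that $\ev^*v$ changes by $aG_i$, or by $-aG_i$, for any chosen $i$.

The framing identifies a neighbourhood of the graph of $f_i$ with $\Sigma\times D^m$, and trivializes the $\mathcal{F}$-bundle there. After a homotopy, $\varphi$ is constant along the discs and is given by a map $g\colon\Sigma\to\mathcal{F}$. It suffices to extend $g$ to $\Sigma\times S^m$ so that the sphere represents $\pm a\in\pi_m\mathcal{F}$, and to insert this extension on the discs. If $k<m$, then $g$ is null-homotopic and the extension exists. If $k=m$, then $g$ is classified by $g^*v$, which is $a$ times an integral class. So $g$ factors up to homotopy through the sphere representing $a$. The extension then exists if the Whitehead product $[a,a]$ vanishes. In this case $m$ is odd, so Whitehead squares have order at most two, and $[a,a]=4[\frac a2,\frac a2]=0$. This proves the claim.

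Start with a constant family of total volume $\vol(X)+(b-1)a$. Use the claim to add $a(G_0-G_1-\dots-G_b)$. The resulting family lies in $S_0$. The K\"unneth component of $\ev^*v$ in $H^1(\Sigma)\otimes H^{m-1}(X)$ is zero by the choice of the $f_i$. So the family lifts to the universal cover of $S_0$. Moreover,
\[
\big\langle\ev^*v\cup\alpha,\ z\times[X]\big\rangle=\pm a\,\langle f_0^*\alpha,z\rangle ,
\]
and this is not an integer for large $l$. By McDuff's theorem the image of $z$ is homologous to an integral cycle of $\mathcal{B}$. Since $\alpha$ is integral, $[\tw]$ cannot be integral.
\end{proof}

\begin{remark}
McDuff's theorem enters only in the implication from 1 to 3. Splitting over all of $\mathbf{HamSympl}(\nabla)$ is a stronger property than splitting over $\mathcal{B}$, and we do not characterize it in general. Example \ref{spheres} shows that it depends on $\nabla$. Nor do we compute $H^k(\p)$ for $k>n+1$, where by Theorem \ref{poisson} a different answer is needed.
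\end{remark}

\section{Examples}

The following table records what Theorem \ref{ham} and Corollary \ref{splitlie} give for some familiar manifolds. It uses that $p_1$ generates the real cohomology ring of $\mathbb{H}P^r$ for $r\ge2$, that $p_2$ generates that of $\mathbb{O}P^2$, and that $p_1(\mathbb{C}P^r)\ne0$ for $r\ge2$.

\begin{center}
\begin{tabular}{|l||c|c|}
\hline
$X$ & degrees with some $[c_\alpha]\ne0$ & \eqref{lie} splits\\
\hline\hline
$\R^m$; $S^m$ with $m\ge3$ odd & $m$ & no\\ \hline
$T^m$, $m\ge3$ & $2,\dots,m$ & no\\ \hline
$\mathbb{C}P^r$, $r\ge2$ & $2$ & no\\ \hline
$S^m$ with $m$ even & none & yes\\ \hline
$\mathbb{H}P^r$, $\mathbb{O}P^2$, $S^1\times\mathbb{H}P^2$ & none & yes\\ \hline
\end{tabular}
\end{center}

\subsection{Universality in low degrees}

\begin{example}
For $m\ge3$, Theorems \ref{poisson} and \ref{ham} give $H^1(\p)=H^2(\p)=0$ and $H^2(\h)\cong H_c^2(X)$. This is the statement of Roger's conjecture, proved in \cite{JRV}. For a closed surface we get $H^1(\p)=\R$ and $H^2(\p)\cong H^1(X)$, in agreement with \cite{JV}.
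\end{example}

\begin{example}
One might expect Roger's conjecture to continue, with the Poisson $L_\infty$-algebra killing all cohomology up to degree $n+1$. This is true for $X=\R^m$, where $W$ vanishes in that range. It is false for every closed manifold with $m\ge3$. There $H^3(A/\Omega)=\R y_2$, so that
\[
H^3(\p)\cong\R\quad(m\ne4),\qquad H^3(\p)\cong\R^2\quad(m=4).
\]
On a closed $3$-manifold, $H^3(\h)\cong H^3(Y)\cong\R^2$. One generator is the top Kostant--Souriau component $\int_X\omega(v_1,v_2,v_3)\,\omega$. The other is the Chern--Simons cocycle $\int_X\tw h_2$.
\end{example}

\subsection{Quantomorphisms of spheres}

A closed stably parallelizable manifold with $m\ge3$ has $\pi^*$ injective. So it satisfies the frame condition exactly when it is a rational homology sphere of even dimension. For even spheres one can also decide splitting over the whole discrete group.

\begin{example}\label{spheres}
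Let $X=S^m$ with $m$ even, and let $l=\vol(X)\in\Z$ be the level of $\nabla$. Then \emph{$\mathrm{Quant}^\delta\to\mathrm{Ham}^\delta$ splits if and only if $l$ is even}.

Connections on $S^m$ are determined up to isomorphism by their curvature. So $\mathrm{Ham}^\delta$ is the group of all volume-preserving diffeomorphisms, and by $(*)$ the question is whether $[\tw]$ is integral on the universal flat sphere bundle $\rho$. By Leray--Hirsch, its total space has a unique real class $x$ of degree $m$ with $\rho_*x=1$ and $\rho_*x^2=0$. Since $\tw^2=0$, we have $[\tw]=lx$. The class of the fibrewise diagonal is $x\otimes1+1\otimes x$, so the vertical Euler class is $2x$. Hence $[\tw]$ is integral for even $l$.

For odd $l$ we may assume, by Moser's theorem, that $\omega$ is round. Restrict to the diagonal subgroup $(\Z/2)^m\subset SO(m+1)$. Its representation on $\R^{m+1}$ has nonzero mod $2$ Euler class. By the Gysin sequence, no integral class on the sphere bundle has odd degree on the fibre. For $m=2$ this recovers the fact that rotations act on the monopole bundle of charge $l$ only when $l$ is even.
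\end{example}

\begin{thebibliography}{99}

\bibitem{BottSegal} R. Bott, G. Segal, \emph{The cohomology of the vector fields on a manifold}, Topology 16 (1977).

\bibitem{BS} S. Bunk, C. S. Shahbazi, \emph{Higher geometric structures on manifolds and the gauge theory of Deligne cohomology}, arXiv:2304.06633.

\bibitem{FRS} D. Fiorenza, C. L. Rogers, U. Schreiber, \emph{Higher $U(1)$-gerbe connections in geometric prequantization}, Rev. Math. Phys. 28 (2016).

\bibitem{FRS2} D. Fiorenza, C. L. Rogers, U. Schreiber, \emph{$L_\infty$-algebras of local observables from higher prequantum bundles}, Homology Homotopy Appl. 16 (2014).

\bibitem{FLZ} Y. Fr\'egier, C. Laurent-Gengoux, M. Zambon, \emph{A cohomological framework for homotopy moment maps}, J. Geom. Phys. 97 (2015).

\bibitem{Fuks} D. B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, 1986.

\bibitem{GHV} W. Greub, S. Halperin, R. Vanstone, \emph{Connections, curvature, and cohomology}, vol. III, Academic Press, 1976.

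\bibitem{GS} V. Guillemin, S. Shnider, \emph{Some stable results on the cohomology of the classical infinite-dimensional Lie algebras}, Trans. Amer. Math. Soc. 179 (1973), 275--280.

\bibitem{Hurder} S. Hurder, \emph{Global invariants for measured foliations}, Trans. Amer. Math. Soc. 280 (1983), 367--391.

\bibitem{JRV} B. Janssens, L. Ryvkin, C. Vizman, \emph{Universal central extension of the Lie algebra of exact divergence-free vector fields}, arXiv:2409.05182.

\bibitem{JV} B. Janssens, C. Vizman, \emph{Universal central extension of the Lie algebra of Hamiltonian vector fields}, Int. Math. Res. Not. (2016).

\bibitem{Malgrange} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{McDuff82} D. McDuff, \emph{Local homology of groups of volume preserving diffeomorphisms. I}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 609--648.

\bibitem{McDuff83} D. McDuff, \emph{Some canonical cohomology classes on groups of volume preserving diffeomorphisms}, Trans. Amer. Math. Soc. 275 (1983), 345--356.

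\bibitem{Mosk} I. Moskowitz, \emph{Nonvanishing local cohomology classes}, Trans. Amer. Math. Soc. 286 (1984), 831--837.

\bibitem{Rez} A. Reznikov, \emph{Continuous cohomology of groups of volume-preserving and symplectic diffeomorphisms, measurable transfer and higher asymptotic cycles}, arXiv:dg-ga/9709010.

\bibitem{Roger} C. Roger, \emph{Extensions centrales d'alg\`ebres et de groupes de Lie de dimension infinie, alg\`ebre de Virasoro et g\'en\'eralisations}, Rep. Math. Phys. 35 (1995).

\bibitem{Rogers} C. L. Rogers, \emph{$L_\infty$-algebras from multisymplectic geometry}, Lett. Math. Phys. 100 (2012).

\bibitem{Schwartz} L. Schwartz, \emph{Th\'eorie des distributions}, Hermann, 1966.

\bibitem{Williams} B. R. Williams, \emph{The local cohomology of vector fields}, arXiv:2405.05174.

\end{thebibliography}

\end{document}
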